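\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\inn}{\quad\hbox{in }}
\newcommand{\onn}{\quad\hbox{on }}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of infinite-time bubbling]
{A short proof of infinite-time bubbling in the critical nonlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge5$, be a bounded domain with smooth boundary.
Cort\'azar, del Pino and Musso proved that the problem
$$
u_t=\Delta u+u^{\frac{n+2}{n-2}}\inn\Omega\times(0,\infty),\qquad
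u=0\onn\pp\Omega\times(0,\infty)
$$
has a positive solution that develops bubbles of scale $t^{-\frac1{n-4}}$ at
prescribed points $q_1,\dots,q_k$, provided that a matrix built from the Green
function at these points is positive definite. We give a short proof of their
theorem, including the pointwise expansion and the rates of the parameters. The
proof uses no gluing system and no correction of the ansatz. It rests on one
$L^\infty$ bound for the remainder and on finite-dimensional shooting.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\Omega\subset\R^n$, $n\ge5$, be a bounded domain with smooth boundary, and
put $p=\frac{n+2}{n-2}$, $m=\frac{n-2}2$. We are concerned with positive
solutions of
\begin{equation}\label{P}
\begin{aligned}
u_t&=\Delta u+u^p\inn\Omega\times(0,\infty),\\
u&=0\onn\pp\Omega\times(0,\infty),\\
u(\cdot,0)&=u_0\inn\Omega
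\end{aligned}
\end{equation}
that exist for all times and become unbounded as $t\to\infty$. The profiles of
this kind of blow-up are the \emph{bubbles}
$$
U_{\mu,\xi}(x)=\mu^{-m}U\Big(\frac{x-\xi}\mu\Big),\qquad
U(y)=\frac{\alpha_n}{(1+|y|^2)^m},\qquad \alpha_n=(n(n-2))^{\frac{n-2}4},
$$
which solve $\Delta U+U^p=0$ in $\R^n$. For radial solutions in a ball,
infinite-time blow-up was established by Galaktionov and V\'azquez \cite{gv},
and the rate $\mu\sim t^{-\frac1{n-4}}$ was found by Galaktionov and King
\cite{gk}.

Cort\'azar, del Pino and Musso \cite{cdm} discovered that in a general domain
the phenomenon is governed by the Green function. Let
$\Gamma(x)=\alpha_n|x|^{2-n}$, let $H(\cdot,y)$ be the harmonic function in
$\Omega$ with boundary values $\Gamma(\cdot-y)$, and let
$G(x,y)=\Gamma(x-y)-H(x,y)>0$. To distinct points $q_1,\dots,q_k\in\Omega$ we
associate the symmetric matrix $\mathcal G(q)$ with entries
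$$
\mathcal G_{jj}=H(q_j,q_j),\qquad \mathcal G_{ij}=-G(q_i,q_j)\quad(i\ne j).
$$
Our purpose is to give a short proof of their main result,
\cite[Theorem 1]{cdm}, which we obtain in the following form.

\begin{teo}\label{teo1}
Let $n\ge5$, $k\ge1$, and suppose that $\mathcal G(q)$ is positive definite.
There are $u_0\in C^\infty(\bar\Omega)$, positive in $\Omega$ and zero on
$\pp\Omega$, and smooth functions $\mu_j(t)>0$, $\xi_j(t)\in\Omega$, for which
the solution of \eqref{P} is global and
\begin{equation}\label{form}
u(x,t)=\sum_{j=1}^k\Big[U_{\mu_j(t),\xi_j(t)}(x)-\mu_j(t)^mH(x,q_j)
+\mu_j(t)^m\theta(x,t)\Big].
\end{equation}
Here, for constants $\beta_j>0$ that depend only on $\Omega$ and $q$,
\begin{equation}\label{rates}
\mu_j(t)=\beta_jt^{-\frac1{n-4}}(1+o(1)),\qquad
\xi_j(t)-q_j=O(t^{-\frac2{n-4}})\qquad\hbox{as }t\to\infty,
\end{equation}
and
\begin{equation}\label{theta}
|\theta(x,t)|\le C\sum_{j=1}^k\frac{\mu_j(t)}{\mu_j(t)+|x-\xi_j(t)|}.
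\end{equation}
In particular $\theta$ is bounded, and it tends to zero as $t\to\infty$,
uniformly outside any neighborhood of $\{q_1,\dots,q_k\}$.
\end{teo}

The proof in \cite{cdm} first improves the ansatz by solving an elliptic
equation. It then splits the remainder into an outer function and $k$ inner
ones, inverts the inner linear operator in spherical harmonics, and solves three
nested fixed point problems, which requires Lipschitz estimates for the
dependence of each unknown on the others. None of these steps is needed below.
(Those estimates also give a codimension $k$ stability statement,
\cite[Corollary 1.1]{cdm}, which is not discussed here.)

We work with actual solutions of the Cauchy problem and write $u=W+\phi$, where
$W$ is a sum of $k$ bubbles adjusted to the boundary condition. We impose no
orthogonality conditions. Instead, the scales and centers follow an explicit ODE
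that makes them relax towards those of $u$. In \S\ref{sec2} we derive one
formula for $\phi_t-\Delta\phi$, and in \S\ref{sec3} we introduce a
finite-dimensional family of initial data. The only a priori bound assumed on
the whole of $\phi$ is $|\phi|\le Kt^{-\frac m{n-4}}$. We improve it in
\S\ref{sec4} by means of an explicit barrier and a Liouville property, which is
proved in \S\ref{sec7}. This bound allows $\phi$ to be as large as the Green
function term that drives the dynamics. It suffices nevertheless, because in
\S\ref{sec5} we test the equation against eigenfunctions of the linearized
operator cut off at a \emph{fixed} distance from $q_j$, where the barrier has
gained a full power of the scale. Brouwer's theorem then selects the initial
datum in \S\ref{sec6}.

We end with some comments on the literature and on the origin of the tools.
The gluing scheme of \cite{cdm} has been extended and streamlined in later work,
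see for instance \cite{mswzz,dmwz,swz,ad}; these papers keep the coupled
inner-outer system. The main order ansatz, the function $I$ of Lemma
\ref{lembeta} and the use of radial barriers come from \cite{cdm}, and projected
bubbles are classical \cite{rey}. Proving weighted $L^\infty$ estimates by
compactness and a Liouville property is a known technique: see \cite{dfm} for
elliptic problems, \cite{ddw,mswzz} for parabolic inner problems, and
\cite[Appendix A]{ww} for related estimates. The gain of decay obtained by
applying the linearized operator, which we use in \S\ref{sec7}, is exploited in
\cite[\S7]{cdm}. The idea of replacing orthogonality conditions by a relaxation
equation is borrowed from Stannat's work on travelling waves \cite{st}. Shooting
on the unstable modes follows \cite{mz,cmm}, and correcting the parameters by
projections of the remainder is a standard device of modulation theory, see for
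instance \cite{rs}. Kim and Merle \cite{km} have used modulation analysis to
classify and construct sign-changing multi-bubbles in $\R^n$, $n\ge7$, with
convergence in the energy space. What we add is the observation that these tools
close directly on the nonlinear problem, in $L^\infty$ and for all $n\ge5$.

No result of \cite{cdm} is used. Besides standard parabolic theory
\cite{li,qs}, we quote only the spectral facts about $U$ recalled next.

\section{The approximate solution and its error}\label{sec2}

\subsection*{The linearized operator}
We write $\jb y=(1+|y|^2)^{1/2}$ and
\begin{gather*}
L=\Delta+V,\qquad V=pU^{p-1}=n(n+2)\jb y^{-4},\\
Z_l=\pp_lU\quad(1\le l\le n),\qquad Z_{n+1}=mU+y\cdot\nabla U.
\end{gather*}
The first two eigenvalues of $-\Delta v=\lambda U^{p-1}v$ in $D^{1,2}(\R^n)$ are
$1$ and $p$, with eigenspaces spanned by $U$ and by $Z_1,\dots,Z_{n+1}$
respectively, see \cite[Appendix]{be} or \cite{rey}. This has two well-known
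consequences.
\begin{itemize}
\item[(L1)] If $L\psi=0$ and $|\psi|\le C\jb y^{-1}$, then $\psi$ is a linear
combination of $Z_1,\dots,Z_{n+1}$. (Indeed $\psi$ is the Newtonian potential
of $V\psi$. By iteration $\psi=O(\jb y^{2-n})$, so that $\psi\in D^{1,2}$.)
\item[(L2)] The self-adjoint operator $L$ in $L^2(\R^n)$ has exactly one positive
eigenvalue $\lambda_0$. Its eigenfunction $Z_0$ is positive and radial, it decays
exponentially along with its derivatives, and $L\le0$ on $Z_0^\perp$.
\end{itemize}
Thus $LZ_l=\lambda_lZ_l$ for $0\le l\le n+1$, with $\lambda_l=0$ if $l\ge1$.
We have $|\nabla^iZ_l|\le C_i\jb y^{2-n-i}$, so the numbers $N_l=\int Z_l^2$ are
finite because $n\ge5$. The $Z_l$ are pairwise orthogonal in $L^2$, by parity or
because the eigenvalues differ. We normalize $N_0=1$, and fix a radial function
$\eta\in C_c^\infty(B_1(0))$ with $\eta\ge0$ and $\int\eta Z_0=1$. By parity and
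an integration by parts,
\begin{equation}\label{VZ}
\int VZ_l=0\quad(1\le l\le n),\qquad
\int VZ_{n+1}=(pm-n)\int U^p=-m\int U^p.
\end{equation}

\subsection*{The scales at main order}
Set $\ve=\ve(t)=t^{-\frac1{n-4}}$, so that $t\ve^{n-4}=1$. For
$b\in[0,\infty)^k$ let
$$
F(b)=\frac\kappa2\sum_{i,j}\mathcal G_{ij}b_i^mb_j^m,\qquad
I(b)=F(b)-\frac{|b|^2}{2(n-4)},\qquad \kappa=\frac1{N_{n+1}}\int U^p.
$$
We shall find that the vector of scales obeys $\dot\mu\approx-\nabla F(\mu)$,
which for $b=\mu/\ve$ reads $t\dot b\approx-\nabla I(b)$. The hypothesis on
$\mathcal G(q)$ enters only in the next lemma.

\begin{lemma}\label{lembeta}
There are $\beta\in(0,\infty)^k$, $0<\rho<\frac12\min_j\beta_j$ and
$0<\sigma<\frac1{2(n-4)}$ such that
$$
\nabla I(b)\cdot(b-\beta)\ge\sigma|b-\beta|^2\qquad\hbox{for }|b-\beta|\le2\rho.
$$
\end{lemma}

\begin{proof}
Positive definiteness gives $F(b)\ge c|b|^{n-2}$ with $c>0$, so $I$ attains its
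minimum over $[0,\infty)^k$ at some $\beta$. If $\beta_j$ were zero, replacing
it by a small $r>0$ would change $I$ by at most
$\frac\kappa2\mathcal G_{jj}r^{n-2}-\frac{r^2}{2(n-4)}<0$. Hence $\beta$ is an
interior critical point. In the coordinates $s_j=b_j^{2m}$,
$$
I=\frac\kappa2\sum_j\mathcal G_{jj}s_j
-\frac\kappa2\sum_{i\ne j}G(q_i,q_j)\sqrt{s_is_j}
-\frac1{2(n-4)}\sum_js_j^{1/m}.
$$
The first term is linear, the second is convex, and the third has positive
definite Hessian since $m>1$. At a critical point, positivity of the Hessian
does not depend on the coordinates. So $D^2I(\beta)>0$, and the lemma follows.
\end{proof}

\subsection*{The ansatz and the law for its parameters}
Let $a=(a_1,\dots,a_k)$, where $a_j=(a_{j1},\dots,a_{j,n+1})=(\xi_j,\mu_j)$,
range over the open set $\mathcal O$ on which $\mu_j>0$ and
$\bar B_{\mu_j}(\xi_j)\subset\Omega$ for all $j$. We put
$$
y_j=\frac{x-\xi_j}{\mu_j},\qquad U_j=U_{\mu_j,\xi_j},\qquad
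W=W_a=\sum_{j=1}^k(U_j-h_j),
$$
where $h_j$ is harmonic in $\Omega$ and equals $U_j$ on $\pp\Omega$. Then $W$ is
smooth in $(x,a)$, positive in $\Omega$ and zero on $\pp\Omega$. Note that
$\pp U_j/\pp a_{jl}=-\mu_j^{-n/2}Z_l(y_j)$.

Since \eqref{P} is autonomous, we may start it at a large time $t_0$. Given a
positive solution $u$ and a value $a(t_0)$, we write $\phi=u-W_{a(t)}$ and
\emph{define} $a(t)$ by
\begin{equation}\label{law}
\dot a_{jl}=-\mu_j^{m-1}\int_{\R^n}\phi(\xi_j+\mu_jy,t)\,\eta(y)Z_l(y)\,dy,
\qquad 1\le j\le k,\quad 1\le l\le n+1.
\end{equation}
As $u$ is given, this is an ordinary differential equation in $\mathcal O$. We
shall work on time intervals $[t_0,T]$ on which
\begin{equation}\label{boot}
\|\phi(t)\|_{L^\infty(\Omega)}\le K\ve^m,\qquad
|\mu-\ve\beta|\le\rho\ve,\qquad \max_j|\xi_j-q_j|\le n\ve.
\end{equation}

Three large numbers occur in the proof: $M\ge1$ (see \S\ref{sec3}), $K\ge1$ and
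$t_0$. They will be fixed in this order. \emph{The constants in $C$, $\lesssim$
and $O(\cdot)$ depend only on $\Omega$ and $q$. Those in $C_K$ and $O_K(\cdot)$
may also depend on $K$. Every statement is meant for $t_0$ sufficiently large in
terms of $M$ and $K$.} In particular, any given quantity $C_K\ve$ can be assumed
small.

From \eqref{law} and \eqref{boot} we get at once, for $x\in\Omega$,
\begin{equation}\label{crude}
|\dot a|\lesssim K\ve^{n-3},\qquad
|\pp_ty_j|\lesssim K\ve\jb{y_j},\qquad
|x-q_j|\lesssim\ve\jb{y_j}\lesssim1.
\end{equation}

\subsection*{The equation for the remainder}
Fix $\delta>0$ so that the balls $\bar B_{2\delta}(q_j)$ are disjoint and lie in
$\Omega$. The sets $\Omega_j=\Omega\setminus\bigcup_{i\ne j}B_\delta(q_i)$ cover
$\Omega$. Let $A_j=\sum_i\mathcal G_{ij}\mu_i^m$, which is $O(\ve^m)$ under
\eqref{boot}.

\begin{lemma}\label{lemeq}
Assume \eqref{law} and \eqref{boot}. Then in $\Omega_j$ we have
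\begin{equation}\label{eq}
\phi_t-\Delta\phi=\mu_j^{-2}V(y_j)(\phi-A_j)
+\mu_j^{-n/2}\sum_{l=1}^{n+1}\dot a_{jl}Z_l(y_j)+R_j,
\end{equation}
where
\begin{equation}\label{R}
|R_j|\le C_K\ve^{m-1}\jb{y_j}^{-3}+CK\ve^{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi_t-\Delta\phi=u^p-\sum_iU_i^p-W_t$ and
$pU_j^{p-1}=\mu_j^{-2}V(y_j)$. With $g_j=W-U_j$, this is \eqref{eq} for
$$
R_j=\big[u^p-U_j^p-pU_j^{p-1}(u-U_j)\big]+pU_j^{p-1}(g_j+A_j)
-\sum_{i\ne j}U_i^p-\pp_tg_j.
$$
In $\bar\Omega\setminus B_\delta(q_i)$ we have
$U_i=\mu_i^m\Gamma(x-q_i)+O(\ve^{m+1})$ and
$|\pp_tU_i|\lesssim\ve^{m-1}|\dot a|\lesssim K\ve^{m+1}$. By the maximum
principle,
\begin{equation}\label{h}
h_i=\mu_i^mH(x,q_i)+O(\ve^{m+1}),\qquad
|\pp_th_i|\lesssim K\ve^{m+1}\inn\Omega.
\end{equation}
Hence in $\Omega_j$ we find $|\pp_tg_j|\lesssim K\ve^{m+1}$,
$U_i^p\lesssim\ve^{m+2}$ for $i\ne j$, and, using \eqref{crude},
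$$
g_j=-\mu_j^mH(x,q_j)+\sum_{i\ne j}\mu_i^mG(x,q_i)+O(\ve^{m+1})
=-A_j+O(\ve^{m+1}\jb{y_j}).
$$
Since $U_j^{p-1}\lesssim\ve^{-2}\jb{y_j}^{-4}$, the last three terms of $R_j$
satisfy \eqref{R}. As for the bracket, we have
$|u-U_j|=|g_j+\phi|\lesssim K\ve^m$ and
$$
\ve^m/U_j\lesssim(\ve\jb{y_j})^{n-2}\lesssim\ve\jb{y_j}\lesssim1.
$$
So $s=u/U_j$ lies in $[0,CK]$, where $|s^p-1-p(s-1)|\le C_K(s-1)^2$. The bracket
is therefore bounded by
$C_KU_j^{p-2}\ve^{2m}\le C_KU_j^{p-1}\ve^{m+1}\jb{y_j}
\le C_K\ve^{m-1}\jb{y_j}^{-3}$.
\end{proof}

\section{The shooting procedure}\label{sec3}

Fix $\chi_j\in C_c^\infty(B_{2\delta}(q_j))$ with $0\le\chi_j\le1$ and
$\chi_j=1$ in $B_\delta(q_j)$. We introduce the projections
$$
P_{jl}(t)=\frac1{N_l}\int_\Omega\phi\,\chi_j\,\mu_j^{-n/2}Z_l(y_j)\,dx,
\qquad 0\le l\le n+1,
$$
and the corrected parameters
$$
\hat\xi_j=\xi_j-(P_{j1},\dots,P_{jn}),\qquad \hat\mu_j=\mu_j-P_{j,n+1}.
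$$
Two kinds of quantities have to be controlled through the initial datum: the
unstable modes $P_{j0}$, and the centers, whose limits are prescribed. We
collect them in the vector $z(t)\in\R^{k(n+1)}$ with components
$$
z_{j0}=\frac{P_{j0}}{M\ve^{n-1}},\qquad
(z_{j1},\dots,z_{jn})=\frac{\hat\xi_j-q_j}\ve.
$$
Let $Q=[-1,1]^{k(n+1)}$ and $\ve_0=\ve(t_0)$. For $\zeta\in Q$ we consider the
data
\begin{equation}\label{data}
\begin{gathered}
\mu(t_0)=\ve_0\beta,\qquad \xi_j(t_0)=q_j+\ve_0(\zeta_{j1},\dots,\zeta_{jn}),\\
u(\cdot,t_0)=W_{a(t_0)}+M\ve_0^{n-1}\sum_{j=1}^k\zeta_{j0}\,\mu_j^{-n/2}\eta(y_j).
\end{gathered}
\end{equation}
Since $\eta$ is radial and $\int\eta Z_0=1$, we have
\begin{equation}\label{init}
z(t_0)=\zeta,\qquad \|\phi(t_0)\|_\infty\le CM\ve_0^m.
\end{equation}
The function $u(\cdot,t_0)$ is smooth in $\bar\Omega$ and vanishes on
$\pp\Omega$. It is positive in $\Omega$, because $W\gtrsim\ve_0^{-m}$ where
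$|y_j|\le1$.

By standard local theory, the solution $u$ with this datum is continuous up to
$\pp\Omega$, is positive and smooth for $x\in\Omega$, $t\ge t_0$, and can be
continued as long as it is bounded. The solution $a$ of \eqref{law} is then
smooth, and can be continued as long as $u$ exists and $a$ stays in a compact
subset of $\mathcal O$. On compact intervals of existence, the pair
$(u,a)\in C(\bar\Omega)\times\mathcal O$ depends continuously on $\zeta$.

We call such a solution \emph{trapped} on $[t_0,T]$ if it exists on this
interval and satisfies there \eqref{boot} and $z(t)\in Q$. In the next two
sections we show that a solution can cease to be trapped only by a transversal
crossing of $z$ through $\pp Q$.

\section{Estimating the remainder}\label{sec4}

We first show that the $L^\infty$ bound implies decay away from the bubbles.

\begin{lemma}\label{lemdecay}
A trapped solution satisfies
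\begin{equation}\label{decay}
|\phi|\lesssim K\ve^m\sum_{i=1}^k\jb{y_i}^{-1}\inn\Omega,
\qquad\hbox{and hence}\qquad
|\phi|\lesssim K\ve^m\jb{y_j}^{-1}\inn\Omega_j.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemeq}, \eqref{crude}, $n\ge5$ and $C_K\ve\le1$,
$$
|\phi_t-\Delta\phi|\lesssim K\ve^{m-2}\sum_i\jb{y_i}^{-3}\inn\Omega.
$$
Let $\bar\phi=\ve^m\sum_i\jb{y_i}^{-1}$. We have
$-\Delta_y\jb y^{-1}=(n-3)\jb y^{-3}+3\jb y^{-5}$, while \eqref{crude} gives
$$
|\pp_t\bar\phi|\lesssim K\ve\bar\phi\lesssim K\ve\cdot\ve^{m-2}\sum_i\jb{y_i}^{-3}.
$$
As $K\ve$ is small,
$\bar\phi_t-\Delta\bar\phi\gtrsim\ve^{m-2}\sum_i\jb{y_i}^{-3}$. Moreover
$\phi=0$ on $\pp\Omega$, and $|\phi|\le\sqrt2K\bar\phi$ at $t=t_0$ because
$\phi(t_0)$ is supported in the balls $|y_i|\le1$. The maximum principle for the
heat operator yields $|\phi|\le CK\bar\phi$. Finally, in $\Omega_j$ we have
$\jb{y_i}^{-1}\lesssim\ve\lesssim\jb{y_j}^{-1}$ for $i\ne j$.
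\end{proof}

At the scale of a bubble, equations \eqref{eq} and \eqref{law} combine into the
operator
$$
\mathcal L\Phi=L\Phi-\sum_{l=1}^{n+1}\Big(\int_{\R^n}\Phi\,\eta Z_l\Big)Z_l.
$$
The sum damps the kernel of $L$, so that only the direction $Z_0$ has to be
excluded. This is the content of the following Liouville property, whose proof
is deferred to \S\ref{sec7}.

\begin{prop}\label{liouville}
Let $\Phi$ be continuous in $\R^n\times(-\infty,0]$ and solve
$\Phi_\tau=\mathcal L\Phi$ in the sense of distributions. If $\jb y\Phi$ is
bounded and $\int\Phi(\cdot,\tau)Z_0=0$ for all $\tau\le0$, then $\Phi\equiv0$.
\end{prop}

\begin{prop}\label{propphi}
Given $M$, the following holds for all sufficiently large $K$. Every solution
trapped on $[t_0,T]$ satisfies $\|\phi(t)\|_\infty<K\ve^m$ on $[t_0,T]$.
\end{prop}

\begin{proof}
If not, there is a sequence $K\to\infty$ and, for each $K$ in it and for
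arbitrarily large $t_0$, a solution trapped on some $[t_0,T]$ with
$|\phi(x_K,T)|=K\ve(T)^m$ at some point $x_K$. We choose $t_0=t_0(K)$ so large
that Lemmas \ref{lemeq} and \ref{lemdecay} apply and $(K+C_K)\ve_0\to0$, where
$C_K$ is the constant in \eqref{R}. Along a subsequence, $x_K$ belongs to one
and the same $\Omega_j$. By \eqref{decay} the points
$(x_K-\xi_j(T))/\mu_j(T)$ are bounded, and we may assume that they converge to
some $y_*$.

Let $r_K=\ve_0^{-1/2}\to\infty$. For $|y|\le r_K$ and $t\in[t_0,T]$ the point
$\xi_j+\mu_jy$ lies in $B_\delta(q_j)$, and we define
$$
\Phi_K(y,\tau)=\frac{\phi(\xi_j(t)+\mu_j(t)y,t)}{K\ve(t)^m},\qquad
\tau=-\int_t^T\frac{ds}{\mu_j(s)^2}\in[\tau_K,0].
$$
Then $|\Phi_K|\lesssim\jb y^{-1}$ by \eqref{decay}. Since $m-1-\frac n2=-2$,
equations \eqref{eq} and \eqref{law} give
\begin{equation}\label{resc}
\pp_\tau\Phi_K=\mathcal L\Phi_K+v_K\cdot\nabla\Phi_K+e_K,
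\end{equation}
where
$$
v_K=\mu_j(\dot\xi_j+\dot\mu_jy),\qquad
e_K=\frac{\mu_j^2R_j-VA_j}{K\ve^m}+\frac{m\mu_j^2}{(n-4)t}\,\Phi_K.
$$
By \eqref{crude} and \eqref{R} we have $|v_K|\lesssim K\ve_0$ and
$|e_K|\lesssim K^{-1}+(1+C_K)\ve_0$.

According to \eqref{data}, $\Phi_K(\cdot,\tau_K)$ is $\eta$ times a constant of
size $O(M/K)$. We extend $\Phi_K$ by this same function for all $\tau<\tau_K$.
There \eqref{resc} holds with $v_K=0$ and $e_K=-\mathcal L\Phi_K=O(M/K)$. The
extension is continuous and piecewise smooth in $\tau$, so it is a strong
solution of \eqref{resc} in $B_{r_K}(0)\times(-\infty,0]$, with $v_K,e_K\to0$
uniformly. Also, for every $\tau\le0$, the bound $|z_{j0}|\le1$ gives
$$
\Big|\int_{|y|<r_K}\Phi_KZ_0\Big|
\le\frac{\mu_j^{-n/2}|P_{j0}|}{K\ve^m}+\int_{|y|>r_K}Z_0
\le\frac{CM}K+o(1).
$$

By interior $W^{2,1}_s$ estimates with $s>n+2$, the $\Phi_K$ are uniformly
H\"older continuous on compact subsets of $\R^n\times(-\infty,0]$. A subsequence
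converges locally uniformly to a function $\Phi$ that satisfies the hypotheses of
Proposition \ref{liouville}. But $|\Phi(y_*,0)|=1$, a contradiction.
\end{proof}

\section{Evolution of the parameters and of the unstable modes}\label{sec5}

A single computation gives the equations for the scales, the centers and the
unstable modes.

\begin{lemma}\label{lemP}
Set $a_{j0}=0$. For a trapped solution and $0\le l\le n+1$ we have
$|P_{jl}|\lesssim K\ve^{n-2}$ and
\begin{equation}\label{Pdot}
\dot P_{jl}=\lambda_l\mu_j^{-2}P_{jl}+\dot a_{jl}
-\frac{\mu_j^{m-1}A_j}{N_l}\int_{\R^n}VZ_l+O_K(\ve^{n-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\mu_j^{-n/2}Z_l(y_j)$ and $\omega=\mu_j^{-n/2}\jb{y_j}^{2-n}$, so that
$|Y|\lesssim\omega$. We have
\begin{equation}\label{int}
\int_\Omega\ve^m\jb{y_j}^{-1}\omega\,dx
\le\ve^m\mu_j^m\int_\Omega|x-\xi_j|^{1-n}dx\lesssim\ve^{n-2}.
\end{equation}
Together with \eqref{decay}, this proves the bound for $P_{jl}$. Now we multiply
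\eqref{eq} by $\chi_jY$ and integrate by parts, using
$\Delta Y+\mu_j^{-2}V(y_j)Y=\lambda_l\mu_j^{-2}Y$. This gives
\begin{align*}
N_l\dot P_{jl}={}&N_l\lambda_l\mu_j^{-2}P_{jl}
+\sum_{i=1}^{n+1}\dot a_{ji}\int\chi_jZ_iZ_l\,dy
-\mu_j^{m-1}A_j\int\chi_jVZ_l\,dy\\
&+\int_\Omega\phi\,\big(\chi_jY_t+2\nabla\chi_j\cdot\nabla Y+Y\Delta\chi_j\big)\,dx
+\int_\Omega R_j\chi_jY\,dx,
\end{align*}
where in the first line $\chi_j$ is evaluated at $\xi_j+\mu_jy$ and equals $1$
for $|y|\le\delta/(2\mu_j)$. Replacing it by $1$ changes the two integrals of
that line by $O(\ve^{n-4})$ and $O(\ve^2)$ respectively. Their coefficients are
$O(K\ve^{n-3})$, so the resulting error is $O(K\ve^{n-2})$, as $n\ge5$.

In the second line, the factor multiplying $\phi$ is $O(\omega)$. Indeed
$|Y_t|\lesssim K\ve\omega$ by \eqref{crude}, and
$|\nabla Y|\lesssim\omega/|x-\xi_j|\lesssim\omega$ where $\nabla\chi_j\ne0$. By
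\eqref{decay} and \eqref{int} that integral is $O(K\ve^{n-2})$. Finally
\eqref{R}, the inequality $\ve\lesssim\jb{y_j}^{-1}$ and \eqref{int} give
$$
\int_\Omega|R_j\chi_jY|\,dx\le
C_K\ve^{m-1+\frac n2}\int_{\R^n}\jb y^{-n-1}dy+CK\ve^{n-2}\le C_K\ve^{n-2}.
$$
Since the $Z_l$ are orthogonal, \eqref{Pdot} follows.
\end{proof}

By \eqref{VZ} and the identity $\pp_jF(\mu)=\kappa m\mu_j^{m-1}A_j$, equations
\eqref{Pdot} with $l\ge1$ say that
\begin{equation}\label{ode}
\frac{d\hat\xi_j}{dt}=O_K(\ve^{n-2}),\qquad
\frac{d\hat\mu}{dt}=-\nabla F(\mu)+O_K(\ve^{n-2}).
\end{equation}
For $l=0$, using $A_j=O(\ve^m)$ and $C_K\ve\le1$, we get
\begin{equation}\label{unst}
|\dot P_{j0}-\lambda_0\mu_j^{-2}P_{j0}|\le C_0\,\mu_j^{-2}\ve^{n-1},
\end{equation}
where $C_0$ depends neither on $K$ nor on $M$. We now fix $M=1+C_0/\lambda_0$.

\begin{prop}\label{proppar}
For a solution trapped on $[t_0,T]$, the following holds at every
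$t\in[t_0,T]$.
\begin{itemize}
\item[(i)] $|\mu/\ve-\beta|\le2t^{-\sigma}<\rho$ and $|\xi_j-q_j|<n\ve$.
\item[(ii)] If a component of $z$ satisfies $|z_{jl}(t)|=1$, then
$z_{jl}(t)\dot z_{jl}(t)>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $b=\hat\mu/\ve$. By Lemma \ref{lemP}, $|b-\mu/\ve|\lesssim K\ve^2$. In
particular $|b-\beta|\le2\rho$ and $|b(t_0)-\beta|\lesssim K\ve_0^2$. Since
$\nabla F$ is homogeneous of degree $n-3$ and $t\ve^{n-4}=1$, \eqref{ode}
becomes $t\dot b=-\nabla I(b)+O_K(\ve)$. Lemma \ref{lembeta} then yields
$$
\frac d{dt}\big(t^{2\sigma}|b-\beta|^2\big)\le C_Kt^{2\sigma-1}\ve.
$$
As $2\sigma<\frac1{n-4}$, integration gives
$t^{2\sigma}|b-\beta|^2\le C_Kt_0^{2\sigma}\ve_0\le1$, and the bound for $\mu$
follows. Since $z\in Q$, we also have
$|\xi_j-q_j|\le\sqrt n\,\ve+CK\ve^{n-2}<n\ve$.

(ii) For $l\ge1$, \eqref{ode} gives $t\dot z_{jl}=\frac1{n-4}z_{jl}+O_K(\ve)$,
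which proves the claim. If $|z_{j0}|=1$, then \eqref{unst} and the fact that
$\ve^{1-n}$ is increasing give
$z_{j0}\dot z_{j0}\ge\mu_j^{-2}(\lambda_0-C_0/M)>0$.
\end{proof}

\section{Final argument: proof of Theorem \ref{teo1}}\label{sec6}

With $M$ as above, we fix $K$ larger than the number $CM$ in \eqref{init} and
so large that Proposition \ref{propphi} applies. Then we fix $t_0$ so large that
all the preceding statements hold. For every $\zeta\in Q$ the solution with data
\eqref{data} is trapped at time $t_0$. Let $T(\zeta)\in[t_0,\infty]$ be the
supremum of the times $T$ such that it is trapped on $[t_0,T]$.

We claim that $T(\zeta)=\infty$ for some $\zeta$. Suppose that $T(\zeta)$ is
always finite. By \eqref{boot}, up to this time $u$ is bounded and $a$ stays in a
compact subset of $\mathcal O$. So the solution continues beyond $T(\zeta)$, and
it is trapped on $[t_0,T(\zeta)]$. By Propositions \ref{propphi} and
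\ref{proppar}(i), all the inequalities \eqref{boot} are strict on this interval.
Hence $z(T(\zeta))\in\pp Q$. By Proposition \ref{proppar}(ii), $z$ leaves $Q$
immediately after touching $\pp Q$. Therefore $z(t)$ is interior to $Q$ for
$t_0\le t<T(\zeta)$, and lies outside $Q$ for $t$ slightly larger than
$T(\zeta)$.

It follows that $T(\zeta)$ is continuous. Indeed, if $t_0\le T'<T(\zeta)$, all
the trapping conditions are strict on $[t_0,T']$, and so they persist for data
close to $\zeta$. If $T''$ is slightly larger than $T(\zeta)$, the condition
$z(T'')\notin Q$ persists as well. Thus $\zeta\mapsto z(T(\zeta))$ is a
continuous map from $Q$ to $\pp Q$. For $\zeta\in\pp Q$ we have $T(\zeta)=t_0$,
so by \eqref{init} this map is the identity on $\pp Q$. By Brouwer's theorem no
such retraction exists, and the claim is proved.

Consider a solution trapped on $[t_0,\infty)$. It is global and positive, and
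Proposition \ref{proppar}(i) gives $\mu_j=\beta_j\ve\,(1+O(t^{-\sigma}))$. Since
$z\in Q$ we have $\hat\xi_j\to q_j$. Integrating \eqref{ode} from $t$ to
$\infty$ and using Lemma \ref{lemP}, we get
$$
|\xi_j(t)-q_j|\le C_K\int_t^\infty\ve(s)^{n-2}ds+CK\ve(t)^{n-2}\le C_K\ve(t)^2.
$$
This is \eqref{rates}. Define $\theta$ by \eqref{form}. By \eqref{decay},
\eqref{h} and $\ve\lesssim\jb{y_j}^{-1}$,
$$
|\theta|\sum_j\mu_j^m=\Big|\phi+\sum_j\big(\mu_j^mH(\cdot,q_j)-h_j\big)\Big|
\lesssim K\ve^m\sum_j\jb{y_j}^{-1},
$$
which is \eqref{theta}. It remains to take $u_0=u(\cdot,t_0)$ and to translate
time by $t_0$, which does not affect \eqref{rates}. \qed

\section{Linear theory: the Liouville property}\label{sec7}

Here we prove Proposition \ref{liouville}. The function $\Phi$ need not be in
$L^2$. However, one application of $L$ removes the nonlocal term from its
equation, and each application gains two powers of decay. In this section the
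constants may depend on $\Phi$.

\medskip\noindent
{\bf Step 1.} \emph{For every $i\ge0$ we have
$|\nabla_y^i\Phi|\le C_i\jb y^{-1-i}$.}

The equation reads $\Phi_\tau=\Delta\Phi+V\Phi-f$ with
$f=\sum_{l\ge1}c_l(\tau)Z_l$, where the functions $c_l=\int\Phi\eta Z_l$ are
continuous and bounded. We have $|\nabla^iV|\le C_i\jb y^{-2-i}$ and, since
$n\ge5$, $|\nabla^if|\le C_i\jb y^{-3-i}$. Given $(y_0,\tau_0)$, put
$r=\frac12\jb{y_0}$. The function $r\Phi(y_0+rx,\tau_0+r^2s)$ is bounded in
$\{|x|<1,\ -1<s\le0\}$, and it solves there a heat equation with potential
$r^2V$ and source $-r^3f$. These have bounded $x$-derivatives of all orders, and
all the bounds are uniform in $(y_0,\tau_0)$. Interior estimates, applied
successively to the $x$-derivatives, prove the claim. They also show that the
$\nabla_y^i\Phi$ are continuous, and by the equation so are the
$\pp_\tau\nabla_y^i\Phi$.

\medskip\noindent
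{\bf Step 2.} \emph{The function $\psi=L\Phi$ satisfies $L\psi=0$.}

Since $Lf=0$ we have $\psi_\tau=L\psi$. Let $w=\pp_\tau^n\psi=L^{n+1}\Phi$. By
Step 1, $w$ and its derivatives are $O(\jb y^{-2n-3})$ uniformly in $\tau$. So
$w$ is a bounded $C^1$ curve in $H^2(\R^n)$ with $w_\tau=Lw$, and therefore
$w(\tau)=e^{sL}w(\tau-s)$ for all $s>0$. Moreover
$\int wZ_0=\lambda_0^{n+1}\int\Phi Z_0=0$. By (L2) and the spectral theorem,
$$
\|Lw(\tau)\|_{L^2}\le\Big(\sup_{\lambda\le0}|\lambda|e^{s\lambda}\Big)
\|w(\tau-s)\|_{L^2}\le\frac Cs .
$$
Letting $s\to\infty$ we get $\pp_\tau^{n+1}\psi=Lw=0$. Thus $\psi(y,\cdot)$ is
a polynomial. It is bounded on $(-\infty,0]$, hence constant, and
$L\psi=\psi_\tau=0$.

\medskip\noindent
{\bf Step 3.} \emph{Conclusion.}

By (L1), $\psi$ is a combination of $Z_1,\dots,Z_{n+1}$, so that
$|\psi|+\jb y|\nabla\psi|\le C\jb y^{2-n}$. Green's formula and Step 1 give
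$$
\int_{B_R}\psi^2=\int_{B_R}(\psi L\Phi-\Phi L\psi)
=\int_{\pp B_R}(\psi\,\pp_\nu\Phi-\Phi\,\pp_\nu\psi)=O(R^{-1}).
$$
Hence $L\Phi=\psi=0$. By (L1) again, $\Phi=\sum_{l=1}^{n+1}d_l(\tau)Z_l$ with
bounded coefficients $d_l$. As $\eta$ is radial, $\int\eta Z_iZ_l=0$ for
$1\le i<l\le n+1$, and the equation $\Phi_\tau=\mathcal L\Phi$ reduces to
$$
d_l'=-\gamma_ld_l,\qquad \gamma_l=\int\eta Z_l^2>0.
$$
The only solution that stays bounded as $\tau\to-\infty$ is $d_l=0$. Thus
$\Phi\equiv0$. \qed

\end{document}
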